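\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{maincor}{Corollary}
\renewcommand{\themaincor}{\Roman{maincor}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\EF}{EFin}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\car}{char}
\newcommand{\Autsh}{\underline{\mathrm{Aut}}}
\newcommand{\Isosh}{\underline{\mathrm{Iso}}}
\newcommand{\Hl}{\mathrm{H}}
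\newcommand{\Bi}{\mathrm{B}}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\hY}{\widehat{\mathcal{Y}}}
\newcommand{\hZ}{\widehat{\mathcal{Z}}}
\newcommand{\PX}{\Pi^{\NN}_{\sX}}
\newcommand{\PY}{\Pi^{\NN}_{\sY}}

\begin{document}

\title[Norms, essentially finite covers and towers of torsors]{Norms, essentially finite covers\\ and Galois closure of towers of torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F35, 14D23}
\keywords{Nori fundamental gerbe, essentially finite cover, norm, tower of torsors}

\begin{abstract}
Antei, Biswas, Emsalem, Tonini and Zhang computed the Nori fundamental gerbe of an essentially finite cover, and deduced that pointed towers of finite torsors have a Galois closure. We give a short proof of these results. The theory of $F$-divided sheaves, on which the original argument depends, is replaced by the norm of a single polynomial.
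\end{abstract}

\maketitle

\section*{Introduction}

The Galois closure of a finite separable extension $K(\beta)/K$ is obtained by splitting one polynomial, the norm of $t-\beta$. Its group is finite because it permutes the linear factors of that polynomial. Finite \'etale covers have Galois closures too, so a tower of two Galois covers is always dominated by a single one. For torsors under non-reduced finite group schemes this can fail: the automorphism group of a tower may have positive dimension, and there may be no finite torsor above it.

Antei, Biswas, Emsalem, Tonini and Zhang \cite{ABETZ} showed that the classical picture is restored under finiteness conditions on the base. Their results are phrased in terms of Nori's fundamental group scheme $\pi^\NN$ \cite{Nori} and the fundamental gerbe $\Pi^\NN$ of Borne and Vistoli \cite{BV}. The purpose of this paper is to give them a simpler proof.

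Throughout, $k$ is a field and $\sX$ is a \emph{pseudo-proper and inflexible} fibered category over $k$ (Definitions \ref{def:gerbe} and \ref{def:pp}). We consider the condition
\begin{equation}\tag{H}\label{H}
\dim_k\Hl^1(\sX,E)<\infty\quad\text{for every vector bundle $E$ on $\sX$.}
\end{equation}
All of this holds for a proper, geometrically connected and geometrically reduced algebraic stack. The main theorem is the following.

\begin{mainthm}\label{I}
Let $f\colon\sY\to\sX$ be an essentially finite cover. Suppose that $\car k=0$, or that $f$ is \'etale, or that \eqref{H} holds.
\begin{enumerate}
\item The cover $f$ is the base change of a finite map $\hY\to\PX$, unique up to equivalence, and $\sY$ is inflexible exactly when $\hY$ is a gerbe. If so, $\sY\to\hY$ is the Nori fundamental gerbe of $\sY$, so that $\sY\simeq\sX\times_{\PX}\PY$, and
\[
\EF(\sY)=\{V\in\Vect(\sY)\mid f_*V\in\EF(\sX)\}.
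\]
\item Let $f$ be \'etale. Then $\sY$ is inflexible exactly when $\Hl^0(\sO_\sY)=k$. If so, both squares below are $2$-Cartesian.
\[
\xymatrix{\sY\ar[r]\ar[d]_f&\PY\ar[r]\ar[d]&\Pi^{\NN,\et}_\sY\ar[d]\\
\sX\ar[r]&\PX\ar[r]&\Pi^{\NN,\et}_\sX}
\]
\item Let $f$ be a torsor under a finite group scheme $G$. Then
\[
\sY\text{ is inflexible}\iff\Hl^0(\sO_\sY)=k\iff f\text{ is Nori-reduced}.
\]
If so, $\PX\to\Bi G$ is a quotient and $\PY\simeq\PX\times_{\Bi G}\Spec k$.
\end{enumerate}
\end{mainthm}

With a base point this becomes a Galois correspondence.

\begin{maincor}\label{cor}
Let $x\in\sX(k)$, and suppose that $\car k=0$ or that \eqref{H} holds. Then $(\sY,y)\mapsto\pi^\NN(\sY,y)$ is an equivalence from pointed essentially finite covers of $(\sX,x)$ with $\sY$ inflexible to subgroups of finite index of $\pi^\NN(\sX,x)$, ordered by inclusion. Such a cover is \'etale exactly when $\pi^\NN(\sX,x)/\pi^\NN(\sY,y)$ is \'etale. It is a torsor under a finite group scheme $G$ exactly when the subgroup is normal, and then there is an exact sequence
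\[
1\to\pi^\NN(\sY,y)\to\pi^\NN(\sX,x)\to G\to1.
\]
\end{maincor}

The next statement constructs the \emph{Galois closure} $\sP_f$ of a pointed essentially finite cover. It does not need \eqref{H}.

\begin{mainthm}\label{II}
Let $f\colon(\sY,y)\to(\sX,x)$ be a pointed essentially finite cover. Let $u\colon\sX\to\Gamma$ be the monodromy gerbe of $f_*\sO_\sY$, let $\Delta\to\Gamma$ be the cover to which $f$ descends, and put $G_f=\Autsh_\Gamma(u(x))$. Denote by $\sP_f\xrightarrow{\lambda}\sY\to\sX$ the base change along $u$ of $\Spec k\xrightarrow{y}\Delta\to\Gamma$.
\begin{enumerate}
\item $\sP_f\to\sX$ is a pointed Nori-reduced $G_f$-torsor with monodromy gerbe $\Gamma$, and $\lambda$ is a pointed map.
\item $\lambda$ is faithfully flat exactly when $\Delta$ is a gerbe, as happens if $\sY$ is inflexible. It is then a Nori-reduced torsor under a subgroup of $G_f$.
\item In general, $\lambda$ is a Nori-reduced torsor under a subgroup of $G_f$ followed by a closed immersion.
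\item Let $\sT\to\sX$ be a pointed Nori-reduced torsor under a finite group scheme $G$. Every pointed faithfully flat $\sX$-morphism $\sT\to\sY$ equals $\lambda\circ j$ for a unique pointed map $j\colon\sT\to\sP_f$, and $j$ is equivariant for a surjection $G\to G_f$.
\end{enumerate}
\end{mainthm}

For towers, with the terminology of Definition \ref{def:tower}, the result is as follows.

\begin{mainthm}\label{III}
Suppose that $\car k=0$ or that \eqref{H} holds. For every $(G,H)$-tower of torsors $\sZ\xrightarrow{h}\sY\xrightarrow{g}\sX$, the cover $f=gh$ is essentially finite. If $z\in\sZ(k)$, then $\lambda\colon\sP_f\to\sZ$ is a pointed Nori-reduced Galois closure of the tower, with the following properties.
\begin{enumerate}
\item $\lambda$ is faithfully flat $\iff$ $\sY$ and $\sZ$ are inflexible $\iff$ $g$ and $h$ are Nori-reduced. If so, $\lambda$ is a Nori-reduced torsor under a finite group scheme.
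\item $G_f$ is a finite subgroup of the automorphism group scheme of the fiber of the tower over $f(z)$. The latter group is affine and of finite type.
\end{enumerate}
\end{mainthm}

These statements carry the same numbers in \cite{ABETZ}. There, except in Theorem \ref{II}, $\sX$ is also assumed to be an algebraic stack of finite type, which we shall not need. For schemes, the exact sequence with $G$ \'etale goes back to \cite{EHS}, and Galois closures of essentially finite covers to \cite{AE}. Towers were studied earlier in \cite{G}, but the examples of \cite[\S5]{ABETZ} show that neither pseudo-properness nor \eqref{H} can be omitted. Recently Li and Wang \cite{LW} gave a Tannakian criterion for such exact sequences, in which stability under $f_*$ is the condition to be checked.

That stability is the real difficulty. In \cite{ABETZ} it is reduced to a theorem of Tonini and Zhang \cite[Corollary I]{TZ2}: in positive characteristic, a vector bundle trivialized by a finite flat surjection is essentially finite. That theorem is deduced from a finiteness theorem for $F$-divided sheaves, which in turn rests on the Tannakian theory developed in \cite{TZ1}. The arguments of \cite{BdS,AM,TZ3} for such a statement require a normal base.

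We avoid this theory by imitating the case of fields. If $e_1,\dots,e_r$ is a basis of a vector bundle $E$ over a finite flat surjection $\sU\to\sX$, we form
\[
s=\Nm_{\sU/\sX}\bigl((1+e_1)\cdots(1+e_r)\bigr)\in\Hl^0(\sX,\Sym E).
\]
An automorphism of a geometric fiber of $E$ that fixes $s$ permutes its linear factors, so there are only finitely many such automorphisms. It follows quickly that $E$ comes from a finite stack, in any characteristic (Theorem \ref{norm}). The remaining steps are also lighter. Descent along an atlas replaces Tannakian reconstruction for finite stacks, and the Galois closure of a tower is read off from an orbit map, with no use of the moduli stack of towers. Beyond standard facts on descent, group schemes and affine gerbes, we use only the foundations of \cite{BV} recalled in Section \ref{sec:prelim}.

Several ingredients are borrowed, and are proved here in full. Lemmas \ref{dictionary} and \ref{transitive} correspond to \cite[Proposition 2.1, Lemmas 2.2 and 2.7]{ABETZ}, and the filtration in Lemma \ref{push} is that of \cite[Lemmas 2.10 and 2.11]{ABETZ}. Lemma \ref{ext} is the classical way of killing $\Hl^1$ by a finite cover, as in \cite[Lemma 2.5]{TZ2}, and Lemma \ref{wreath} is the usual wreath product construction. Borne and Vistoli produce a finite stack from a tensor with finite stabilizers in \cite[\S7]{BV}, the tensor being the isomorphism in the definition of a finite bundle. Over $\mathbb C$, sections of symmetric powers are used to prove finiteness of monodromy in \cite{BN}. What we add is that a trivialization on a cover yields such a tensor, by the formula above.

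Section \ref{sec:prelim} fixes the terminology, and Section \ref{sec:norm} contains the norm argument. Theorem \ref{II}, Theorem \ref{I} and Corollary \ref{cor} are proved in Section \ref{sec:covers}, and Theorem \ref{III} in Section \ref{sec:towers}. We do not revisit the variant for the S-fundamental gerbe, which \cite{ABETZ} derives from Theorem \ref{I}.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}
Fibered categories are fibered in groupoids over affine $k$-schemes. A \emph{cover} is a finite locally free morphism, and \emph{pointed} refers to $k$-rational points. We write $\Vect(\sW)$ for the category of vector bundles on $\sW$. The space $\Hl^1(\sW,E)$ classifies $E$-torsors, or equivalently extensions of $\sO_\sW$ by $E$.

A \emph{finite stack} is an fppf stack $\Phi$ admitting a surjective cover $T\to\Phi$ from a finite $k$-scheme. It is algebraic with finite diagonal. It is \emph{finite \'etale} if $T\to\Phi$ and $T\to\Spec k$ can be chosen \'etale. A map of affine gerbes is a \emph{quotient} (resp.\ \emph{faithful}) if it is faithfully flat (resp.\ injective) on automorphism group schemes.

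\subsection{Preliminaries}

\begin{defn}[{\cite[\S5]{BV}}]\label{def:gerbe}
A fibered category $\sW$ is \emph{inflexible} if it is non-empty and each map from $\sW$ to a finite stack factors through a closed substack which is a gerbe. A \emph{Nori fundamental gerbe} of $\sW$ is a map $\sW\to\Pi^\NN_\sW$ to a profinite gerbe inducing an equivalence $\Hom(\Pi^\NN_\sW,\Phi)\simeq\Hom(\sW,\Phi)$ for each finite stack $\Phi$. Using pro\'etale gerbes and finite \'etale stacks instead defines $\Pi^{\NN,\et}_\sW$.

A torsor on $\sW$ under a finite group scheme $G$ is \emph{Nori-reduced} if every faithful map of finite gerbes $\Gamma'\to\Bi G$ through which $\sW\to\Bi G$ factors is an equivalence.
\end{defn}

\begin{defn}[{\cite[\S7]{BV}}]\label{def:pp}
A fibered category $\sW$ is \emph{pseudo-proper} if $\dim_k\Hl^0(\sW,E)<\infty$ for all $E\in\Vect(\sW)$ and $\sW$ has a quasi-compact atlas, that is, a representable, faithfully flat, quasi-compact and quasi-separated map from a quasi-compact scheme.

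A vector bundle $E$ is \emph{finite} if $P(E)\simeq Q(E)$ for some $P\ne Q$ in $\mathbb N[t]$. Kernels in $\Vect(\sW)$ of maps between finite bundles are \emph{essentially finite}, and form the full subcategory $\EF(\sW)$. A cover $f$ is \emph{essentially finite} if $f_*\sO$ is.
\end{defn}

For a cover $u\colon\sU\to\sW$, the functor $u_*$ preserves vector bundles and $\Hl^i(\sU,E)=\Hl^i(\sW,u_*E)$ for $i=0,1$. Hence pseudo-properness and \eqref{H} pass to covers.

\begin{thm}[Borne--Vistoli]\label{BV}\leavevmode
\begin{enumerate}
\item An algebraic stack of finite type over $k$ is finite if it has quasi-finite diagonal and finitely many isomorphism classes of $\bar k$-points \cite[Proposition 4.2]{BV}.
\item $\Pi^\NN_\sW$ exists if and only if $\sW$ is inflexible. Its largest pro\'etale quotient is then $\Pi^{\NN,\et}_\sW$ \cite[Theorem 5.7 and \S8]{BV}.
\item If $\sW$ is pseudo-proper and inflexible, pullback is an equivalence $\Vect(\Pi^\NN_\sW)\simeq\EF(\sW)$. In particular $\Hl^0(\sO_\sW)=k$ \cite[Theorem 7.9]{BV}.
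\end{enumerate}
\end{thm}

\begin{rmk}\label{gerbes}
We recall some standard facts about an affine gerbe $\Gamma$. Any map $\Spec\Omega\to\Gamma$ with $\Omega$ a field is an fpqc covering \cite[Proposition 3.1]{BV}. It identifies $\Gamma_\Omega$ with $\Bi\pi$, where $\pi$ is the automorphism group scheme of the point, and $\Gamma$ is finite, profinite or pro\'etale if and only if $\pi$ is. Every map of affine gerbes is a quotient followed by a faithful map. The \emph{monodromy gerbe} of $V\in\Vect(\Gamma)$ is the quotient of $\Gamma$ given by the full Tannakian subcategory generated by $V$. Its group is the image of $\pi$ in the linear group of the fiber of $V$, so it is finite when $\Gamma$ is profinite.

Let $\Omega$ be algebraically closed, and let $\Delta\to\Gamma$ be a finite map with fiber $F$ over $\Spec\Omega$. It is a cover, since this can be tested over $\Spec\Omega$, and $\Delta_\Omega=[F/\pi]$. Thus $\Delta$ is a gerbe if and only if $\pi$ acts \emph{transitively} on $F$, meaning that $F$ has a point whose orbit map is faithfully flat. The group of $\Delta$ is then a subgroup of $\pi$, so $\Delta$ is profinite or pro\'etale whenever $\Gamma$ is.
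\end{rmk}

\section{Vector bundles trivialized by a cover}\label{sec:norm}

Call a vector bundle \emph{potentially free} if it becomes free on some surjective cover. This property is preserved by arbitrary pullbacks. In this section we show that potentially free bundles on $\sX$ are essentially finite, and that they are closed under extensions when $\car k>0$ and \eqref{H} holds.

\begin{thm}\label{norm}
A potentially free vector bundle $E$ on a pseudo-proper fibered category $\sW$ is the pullback of a vector bundle on a finite stack. If $\sW$ is also inflexible, then $E$ is essentially finite.
\end{thm}

\begin{proof}
Let $u\colon\sU\to\sW$ be a surjective cover, of degree at most $d$, and let $e_1,\dots,e_r$ be a basis of $u^*E$. The algebra $u_*\Sym(u^*E)=u_*\sO_\sU\otimes\Sym E$ is finite locally free over $\Sym E$. So it has a norm map, the determinant of multiplication, which commutes with base change. Put
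\[
s=\Nm\bigl((1+e_1)\cdots(1+e_r)\bigr)\in\Hl^0(\sW,\Sym^{\le rd}E).
\]
Let $w\colon\Spec\Omega\to\sW$ be a geometric point. In a basis adapted to a composition series of the finite $\Omega$-algebra $\sO(\sU_w)$, multiplication is triangular. Therefore
\[
s(w)=\prod_{v\in\sU_w(\Omega)}\ \prod_{i=1}^r\bigl(1+e_i(v)\bigr)^{m_v}\quad\text{in }\Sym E_w,
\]
where $m_v\geq1$ is the length of $\sU_w$ at $v$. By unique factorization, an automorphism of $E_w$ fixing $s(w)$ permutes its irreducible factors with constant term $1$, and hence permutes the vectors $e_i(v)$. These form a finite set spanning $E_w$. So \emph{the stabilizer of $s(w)$ in $\GL(E_w)$ is finite}.

Regard $\Sym^{\le rd}(k^r)$ as an affine space with an action of $\GL_r$. The points with finite stabilizer form an invariant open subscheme $M$, by semicontinuity of the dimension of stabilizers. The pair $(E,s)$ defines a map
\[
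\sigma\colon\sW\longrightarrow[M/\GL_r]
\]
along which the tautological bundle pulls back to $E$. All orbits in $M_{\bar k}$ have dimension $r^2$. They are therefore closed in $M_{\bar k}$, because the boundary of an orbit consists of orbits of smaller dimension.

In the basis $(e_i)$, the section $u^*s$ is a polynomial with coefficients in $\Hl^0(\sO_\sU)$, which is a finite $k$-algebra. Thus $\sigma u$ lifts to a map $\sU\to M$ whose image is a finite set of closed points. As $u$ is surjective, $\sigma$ lands set-theoretically in a closed substack of $[M/\GL_r]$ with finitely many isomorphism classes of $\bar k$-points. Let $\sI$ be the ideal of this substack. On a quasi-compact atlas of $\sW$ it generates a nil ideal of finite type, hence a nilpotent ideal. So $\sigma$ factors through the closed substack defined by some power of $\sI$, and this is a finite stack by Theorem \ref{BV}(1).

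The last assertion follows from Theorem \ref{BV}(2) and (3).
\end{proof}

\begin{lem}\label{ext}
Suppose that $\car k=p>0$ and that $\sW$ satisfies \eqref{H}. Then an extension of two potentially free vector bundles on $\sW$ is potentially free.
\end{lem}

\begin{proof}
Since \eqref{H} passes to covers, we may assume that the two bundles are free. The extension is then given by finitely many classes in $\Hl^1(\sO_\sW)$, and it suffices to kill one such class $c$ by a surjective cover. Let $F$ be the endomorphism $t\mapsto t^p$ of $\Ga$. By \eqref{H}, the classes $c,Fc,F^2c,\dots$ are linearly dependent over $k$. So $c$ is killed by a nonzero additive polynomial $P=\sum a_iF^i$. The map $P\colon\Ga\to\Ga$ is faithfully flat with finite kernel. Hence the $\Ga$-torsor $c$ is induced by a $\Ker(P)$-torsor, and the latter is a surjective cover on which $c$ vanishes.
\end{proof}

\section{Galois closures and Nori gerbes of essentially finite covers}\label{sec:covers}

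In this section we prove Theorem \ref{II}, Theorem \ref{I} and Corollary \ref{cor}. Fix a geometric point $\bar x\colon\Spec\Omega\to\sX$, and let $\bar\pi$ be its automorphism group scheme in $\PX$.

\begin{lem}\label{dictionary}
Pullback is an equivalence from covers of $\PX$ to essentially finite covers of $\sX$. Write $\hY$ for the cover corresponding to $f\colon\sY\to\sX$. Then:
\begin{enumerate}
\item $\Hl^0(\sO_{\hY})=\Hl^0(\sO_\sY)$;
\item a morphism $\hZ\to\hY$ is flat, surjective or \'etale if and only if $\sZ\to\sY$ is, if and only if $\sZ_{\bar x}\to\sY_{\bar x}$ is;
\item a vector bundle $V$ on $\sY$ comes from $\Vect(\hY)$ if and only if $f_*V\in\EF(\sX)$.
\end{enumerate}
\end{lem}

\begin{proof}
Covers are the spectra of commutative algebras in the category of vector bundles. So the first claim and (1) follow from the tensor equivalence of Theorem \ref{BV}(3). Part (2) is descent along the fpqc covering $\Spec\Omega\to\PX$, which factors through $\sX$. The same equivalence matches $\sO_{\hY}$-modules in $\Vect(\PX)$ with $f_*\sO_\sY$-modules in $\EF(\sX)$. Local freeness of an $\sO_{\hY}$-module can be tested on $\sY_{\bar x}$, and (3) follows.
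\end{proof}

If $\Gamma$ is the monodromy gerbe of $f_*\sO_\sY$, then the algebra $f_*\sO_\sY$ lies in the full subcategory $\Vect(\Gamma)$. So $f$ descends further, to a cover $\Delta\to\Gamma$ of finite stacks.

\begin{lem}\label{transitive}
Each of $\hY$ and $\Delta$ is a gerbe if and only if $\bar\pi$ acts transitively on $\sY_{\bar x}$. This is the case when $\sY$ is inflexible.
\end{lem}

\begin{proof}
The first claim follows from Remark \ref{gerbes}, since $\PX\to\Gamma$ is a quotient. If $\sY$ is inflexible, then $\sY\to\Delta$ factors through a closed substack $\Delta'$ which is a gerbe. So does the fpqc covering $\sY_{\bar x}\to\Delta$, whence $\Delta'=\Delta$.
\end{proof}

A torsor on $\sX$ under a finite group scheme $G$ comes from a map $\PX\to\Bi G$. In particular it is an essentially finite cover.

\begin{lem}\label{reduced}
Let $\sP\to\sW$ be a torsor under a finite group scheme $G$.
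\begin{enumerate}
\item If $\Hl^0(\sO_\sP)=k$, the torsor is Nori-reduced.
\item If it is Nori-reduced and $\sW=\sX$, then $\PX\to\Bi G$ is a quotient.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\sW\to\Gamma'\to\Bi G$ be a factorization as in Definition \ref{def:gerbe}. Then $D=\Gamma'\times_{\Bi G}\Spec k$ is a finite scheme. For a geometric point $w$ of $\sW$, the composite $\sP_w\to\sP\to D$ is faithfully flat, so $\sO(D)\subseteq\Hl^0(\sO_\sP)=k$. Hence $D=\Spec k$ and $\Gamma'\simeq\Bi G$.

(2) Factor $\PX\to\Bi G$ as a quotient followed by a faithful map. The second map is an equivalence by hypothesis.
\end{proof}

Given $x\in\sX(k)$, we have $\PX=\Bi\pi$, where $\pi=\pi^\NN(\sX,x)$ is the automorphism group scheme of the image of $x$. Lemma \ref{dictionary} then says that $\sY\mapsto\sY_x$ is an equivalence from essentially finite covers to finite $k$-schemes with a left action of $\pi$.

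\begin{proof}[Proof of Theorem \ref{II}]
The group $G_f$ is the image of $\pi$ in $\GL(\sO(\sY_x))$, and $\Gamma=\Bi G_f$. Under the equivalence just described, $\sP_f$ corresponds to $G_f$, pointed by $1$, and $\lambda$ to the orbit map of $y$. If $S$ is the stabilizer of $y$, this map is an $S$-torsor followed by a closed immersion:
\[
G_f\longrightarrow G_f/S\hookrightarrow\sY_x .
\]
Hence $\lambda$ is an $S$-torsor $\sP_f\to\sY'$ followed by a closed immersion. We have $\Hl^0(\sO_{\sP_f})=\sO(G_f)^\pi=k$, so the torsors $\sP_f\to\sX$ and $\sP_f\to\sY'$ are Nori-reduced by Lemma \ref{reduced}(1). The regular representation of $G_f$ is faithful, so $\sP_f\to\sX$ has monodromy gerbe $\Gamma$. This proves (1) and (3). The map $\lambda$ is faithfully flat exactly when the action is transitive, that is, when $\sY'=\sY$. So (2) follows from Lemma \ref{transitive}.

In (4), $\sT$ corresponds to a surjection $\pi\to G$, by Lemma \ref{reduced}(2). Faithful flatness gives an inclusion $\sO(\sY_x)\subseteq\sO(G)$ of representations of $\pi$. So $\pi\to G_f$ factors through a surjection $G\to G_f$. This is the only pointed $\pi$-equivariant map $G\to G_f$, and its composite with the orbit map is the only pointed $\pi$-equivariant map $G\to\sY_x$. It gives the required $j$.
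\end{proof}

To prove Theorem \ref{I} we show that $\sY$ and $\hY$ have the same maps to finite stacks. For \'etale covers this is formal.

\begin{lem}\label{wreath}
Let $f\colon\sY\to\sX$ be an \'etale cover, and let $\Pi$ be $\PX$ (resp.\ $\Pi^{\NN,\et}_\sX$). Then $f$ is the pullback of an \'etale cover $\Pi'\to\Pi$, and $\Hom(\Pi',\Phi)\simeq\Hom(\sY,\Phi)$ for every finite (resp.\ finite \'etale) stack $\Phi$.
\end{lem}

\begin{proof}
The degree $d$ of $f$ is constant, since $\Hl^0(\sO_\sX)=k$. \'Etale covers of degree $d$ are classified by the finite \'etale stack $\Bi S_d$, which gives $\Pi'$. Let $\Phi_d$ be the stack whose objects over $T$ are \'etale covers $T'\to T$ of degree $d$ together with a map $T'\to\Phi$. The fiber of $\Phi_d\to\Bi S_d$ over the split cover is $\Phi^d$, so $\Phi_d$ is finite (resp.\ finite \'etale). The universal property of $\Pi$ therefore identifies the functors
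\[
\Hom(\Pi,\Phi_d)\to\Hom(\Pi,\Bi S_d)\quad\text{and}\quad\Hom(\sX,\Phi_d)\to\Hom(\sX,\Bi S_d).
\]
Their fibers over $\Pi'$ and $\sY$ are $\Hom(\Pi',\Phi)$ and $\Hom(\sY,\Phi)$.
\end{proof}

For other covers we use Section \ref{sec:norm}.

\begin{lem}\label{push}
Suppose that $\car k>0$ and that \eqref{H} holds. If $f\colon\sY\to\sX$ is an essentially finite cover and $V\in\Vect(\sY)$ is potentially free, then $f_*V\in\EF(\sX)$.
\end{lem}

\begin{proof}
Let $\Delta\to\Gamma$ be as above. Choose a finite extension $L/k$ and a point of $\Gamma(L)$ over which the fiber $\Spec A$ of $\Delta$ has all residue fields equal to $L$. Then $\sX'=\sX\times_\Gamma\Spec L$ is a surjective cover of $\sX$, and $\sY\times_\sX\sX'=\sX'\times_L\Spec A$.

The pullback $E$ of $f_*V$ to $\sX'$ is a locally projective $\sO_{\sX'}\otimes_LA$-module, so it is flat over $A$. A composition series of $A$ thus induces a filtration of $E$ whose quotients have the form $E\otimes_AA/\mathfrak m$, with $\mathfrak m$ a maximal ideal. Such a quotient is the pullback of $V$ along the map $\sX'\to\sY$ defined by $\mathfrak m$, so it is potentially free. By Lemma \ref{ext}, $E$ is potentially free. Hence so is $f_*V$, and Theorem \ref{norm} applies.
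\end{proof}

\begin{prop}\label{universal}
Let $f\colon\sY\to\sX$ be an essentially finite cover. Suppose either that $f$ is \'etale, or that $\car k>0$ and \eqref{H} holds. Then $\Hom(\hY,\Phi)\to\Hom(\sY,\Phi)$ is an equivalence for every finite stack $\Phi$.
\end{prop}

\begin{proof}
By Lemma \ref{wreath}, only the second case remains. For $a,b\colon\hY\to\Phi$, the map $\Isosh(a,b)\to\hY$ is finite, so $\Isosh(a,b)$ is a cover of $\PX$. By Lemma \ref{dictionary} it has the same sections over $\hY$ as over $\sY$. This is full faithfulness.

Now let $\phi\colon\sY\to\Phi$ be given. Choose a surjective cover $\rho\colon T\to\Phi$ from a finite scheme. After repeating components of $T$ we may assume that its degree is constant, so that $\rho^*\rho_*\sO_T$ is free. Let $h\colon\sZ\to\sY$ be the base change of $\rho$ along $\phi$. Then $h_*\sO_\sZ$ is potentially free, so $\sZ\to\sX$ is essentially finite by Lemma \ref{push}. By Lemma \ref{dictionary}, $h$ is the pullback of a surjective cover $\hZ\to\hY$.

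Write $T_\bullet$, $\sZ_\bullet$ and $\hZ_\bullet$ for the \v Cech nerves of $T\to\Phi$, $\sZ\to\sY$ and $\hZ\to\hY$. Each $T_n$ is an affine scheme, and $\Hl^0(\sO_{\hZ_n})=\Hl^0(\sO_{\sZ_n})$ by Lemma \ref{dictionary}(1). So the simplicial map $\sZ_\bullet\to T_\bullet$ factors uniquely through $\hZ_\bullet$. By fppf descent, $\hZ_\bullet\to T_\bullet$ defines a map $\hY\to\Phi$. Its restriction to $\sY$ has the same descent datum as $\phi$, and so is isomorphic to $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I}]
Finite maps to $\PX$ are covers, so $\hY$ exists and is unique by Lemma \ref{dictionary}. If $\sY$ is inflexible, $\hY$ is a gerbe by Lemma \ref{transitive}.

Conversely, suppose that $\hY$ is a gerbe. It is profinite by Remark \ref{gerbes}. If $\car k=0$, then $\sY_{\bar x}$ is homogeneous under a finite group scheme, which is necessarily \'etale, so $f$ is \'etale. Thus Proposition \ref{universal} applies under each of our hypotheses, and shows that $\sY\to\hY$ is a Nori fundamental gerbe. In particular $\sY$ is inflexible. The description of $\EF(\sY)$ follows from Theorem \ref{BV}(3) for $\sY$ and Lemma \ref{dictionary}(3).

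\emph{\'Etale covers.} By Lemma \ref{dictionary}(1) and flat base change, $\Hl^0(\sO_\sY)\otimes_k\Omega=\sO(\sY_{\bar x})^{\bar\pi}$. When $f$ is \'etale, the dimension of this space is the number of orbits of $\bar\pi$ on the finite set $\sY_{\bar x}$. So $\Hl^0(\sO_\sY)=k$ exactly when the action is transitive, that is, when $\sY$ is inflexible. In that case the cover $\Pi'\to\Pi^{\NN,\et}_\sX$ of Lemma \ref{wreath} is a pro\'etale gerbe by Remark \ref{gerbes}, and that lemma identifies it with $\Pi^{\NN,\et}_\sY$. Its pullback to $\PX$ is $\hY=\PY$, by uniqueness.

\emph{Torsors.} Here $\hY=\PX\times_{\Bi G}\Spec k$. If $\sY$ is inflexible, then $\Hl^0(\sO_\sY)=k$ by Theorem \ref{BV}(3). If $\Hl^0(\sO_\sY)=k$, then $f$ is Nori-reduced by Lemma \ref{reduced}(1). If $f$ is Nori-reduced, then $\PX\to\Bi G$ is a quotient by Lemma \ref{reduced}(2). Then $\bar\pi$ acts transitively on $\sY_{\bar x}\simeq G_\Omega$, and $\sY$ is inflexible.
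\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{I}(1), the covers in question correspond to the pointed finite $\pi$-schemes with transitive action. These are the quotients $\pi/\pi'$ with $\pi'$ of finite index, and pointed equivariant maps between them correspond to inclusions. Moreover $\PY=[(\pi/\pi')/\pi]=\Bi\pi'$, so $\pi'=\pi^\NN(\sY,y)$. \'Etaleness can be read on the fiber by Lemma \ref{dictionary}(2). If $\pi'$ is normal, right translations make the cover a $\pi/\pi'$-torsor. Conversely, if the cover is a $G$-torsor, then $\pi'$ is the kernel of a surjection $\pi\to G$ by Theorem \ref{I}(3).
\end{proof}

\section{Galois closures of towers of torsors}\label{sec:towers}

In this section $G$ and $H$ are finite group schemes over $k$, acting on torsors from the right. We recall the terminology of \cite[\S3]{ABETZ} and prove Theorem \ref{III}.

\begin{defn}\label{def:tower}
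A \emph{$(G,H)$-tower} $\sZ\to\sY\to\sX$ consists of a $G$-torsor $\sY\to\sX$ and an $H$-torsor $\sZ\to\sY$. An automorphism of the tower is a compatible pair of $\sX$-automorphisms of $\sY$ and $\sZ$, equivariant for $G$ and $H$ respectively.

Suppose that the composite $f\colon\sZ\to\sX$ is pointed and essentially finite. Then $\lambda\colon\sP_f\to\sZ$ is a \emph{Galois closure of the tower} if there are homomorphisms $\alpha\colon G_f\to G$ and $\beta\colon\Ker(\alpha)\to H$ such that $\sP_f\to\sY$ is $\alpha$-equivariant and $\lambda$ is $\beta$-equivariant.
\end{defn}

\begin{proof}[Proof of Theorem \ref{III}]
The torsor $g$ is the pullback of a $G$-torsor $\hY\to\PX$, and it is \'etale if $\car k=0$. Proposition \ref{universal}, with $\Phi=\Bi H$, shows that $h$ is the pullback of an $H$-torsor over $\hY$. So the whole tower comes from $\PX$, and $f$ is essentially finite.

Let $z\in\sZ(k)$, put $y=h(z)$ and $x=g(y)$, and let $Q$ be the automorphism group of the tower $\sZ_x\to\sY_x\to\Spec k$. It is a closed subgroup of $\GL(\sO(\sY_x))\times\GL(\sO(\sZ_x))$, so it is affine of finite type. It injects into the second factor, because $\sZ_x\to\sY_x$ is faithfully flat. Since the tower comes from $\PX=\Bi\pi$, the group $\pi$ acts on $\sZ_x$ through $Q$. Hence $G_f\subseteq Q$, which is (2).

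Define $\alpha\colon G_f\to G$ and $\beta\colon\Ker(\alpha)\to H$ on points by
\[
\gamma\cdot y=y\cdot\alpha(\gamma),\qquad\delta\cdot z=z\cdot\beta(\delta).
\]
The second formula makes sense because $\Ker(\alpha)$ preserves the $H$-torsor $\sZ_y$. The action of $G_f$ commutes with those of $G$ and $H$. Therefore $\alpha$ and $\beta$ are homomorphisms, and the orbit maps $G_f\to\sY_x$ and $G_f\to\sZ_x$ are equivariant for $\alpha$ and $\beta$ with respect to right translation on $G_f$. These maps correspond to $\sP_f\to\sY$ and $\lambda$. So $\lambda$ is a Galois closure of the tower, and $\sP_f\to\sX$ is pointed and Nori-reduced by Theorem \ref{II}(1).

Finally, $\lambda$ is faithfully flat exactly when $\pi$ acts transitively on $\sZ_x$, and $\pi$ then acts transitively on $\sY_x$ as well. By Theorem \ref{I}(1) this amounts to $\sY$ and $\sZ$ being inflexible. By Theorem \ref{I}(3), $\sY$ is inflexible exactly when $g$ is Nori-reduced. In that case $\sY$ satisfies the same hypotheses as $\sX$, and Theorem \ref{I}(3) over $\sY$ shows that $\sZ$ is inflexible exactly when $h$ is Nori-reduced. The last assertion of (1) is Theorem \ref{II}(2).
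\end{proof}

\end{document}
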